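\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large\bf Global stability of F-term uplifting\\ and exact moduli F-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study F-term uplifting of the KKLT potential without expanding around a
reference point. We give conditions, independent of the number of moduli and
involving no assumption on their masses, under which tuning one parameter makes
the full scalar potential non-negative, with a supersymmetry breaking zero.
The uplifted Minkowski vacuum is then a global minimum on the field range
considered. We verify the conditions at small gravitino mass for Calabi-Yau
K\"ahler potentials with any number of moduli and any finite set of instantons
with generic prefactors, provided that the cone of moduli contains a KKLT
direction. The Polonyi-KKLT model is solved exactly, and its vacuum is shown to
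be the unique global minimum for $a\,{\rm Re}\,T\ge1$. For factorized moduli we
also find an exact relation between the modulus and compensator F-terms, valid
for every hidden sector.
\end{abstract}

\section{Introduction}

Moduli must be fixed before a string compactification can predict couplings and
superparticle masses, and they must be fixed in a vacuum with broken
supersymmetry (SUSY) and nearly zero energy. In the KKLT scenario \cite{KKLT},
fluxes and non-perturbative effects first produce a supersymmetric anti de Sitter
(AdS) vacuum, which is then uplifted. The resulting soft terms are of the mirage
type, with comparable modulus and anomaly contributions \cite{Choi}.

The uplifting energy may come from the F-term of a hidden sector
\cite{Saltman,GRS,LNR,DPP,KL}. Abe, Higaki, Kobayashi and Omura \cite{AHKO}
worked this out for the Polonyi \cite{Polonyi} and Intriligator-Seiberg-Shih
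(ISS) \cite{ISS} models with one modulus $T$. They assumed that the minimum is
close to a reference point with $D_TW=0$, and computed $F^T$ at leading order in
$1/(aT)$. This method was extended to general hidden sectors \cite{LLMNR}, to
direct couplings between the sectors \cite{AHK}, and to many moduli including
light saxions \cite{HK}. Ref.~\cite{HK} is the closest to our setting. It
estimates the mass matrix near the supersymmetric solution and argues for local
stability when the sgoldstino is heavy. Closed formulae are known for one
modulus when the uplifting field is frozen at the origin or nilpotent
\cite{Buchmuller,Guleryuz}, and other analytic families of metastable vacua are
given in Ref.~\cite{KLVW}.

These results are local. They do not say whether the coupled potential becomes
negative elsewhere, so that the vacuum might tunnel to AdS space. With many
moduli even local stability depends on how one uplifts \cite{MMW}, and minima are
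usually located numerically \cite{AHQS,Million}. The situation is simpler if the
two superpotentials are multiplied rather than added, because the sectors then
decouple exactly \cite{AHS}. The KKLT superpotential, however, is a sum.

Our starting point is that, for a steep non-perturbative superpotential, the sum
behaves like the product with a uniformly small error at every point where
$V\le0$. From this we derive the following.
\begin{itemize}
\item If the hidden sector alone can be tuned to have a non-negative potential,
then under explicit conditions so can the coupled system, and the value zero is
attained (Result 1). The existence of the vacuum is a conclusion here, and
neither the moduli nor the sgoldstino need be heavy.
\item The Polonyi-KKLT model of Ref.~\cite{AHKO}, with both complex fields
dynamical, has a closed-form vacuum which is its unique global minimum for
$a\,{\rm Re}\,T\ge1$ (Result 2).
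\item The conditions hold for Calabi-Yau models with any number of K\"ahler
moduli, when the SUSY breaking scale is small (Result 3).
\item The moduli F-terms are tied to the compensator F-term by a formula in
which the hidden sector does not otherwise appear. For factorized moduli it is
exact (Result 4).
\end{itemize}
To our knowledge Results 1--3 and the exact formula in Result 4 are new. The
leading-order content of Result 4 is known \cite{AHK,HK,CJ}. All statements
concern four-dimensional supergravity in which $K$ and $W$ are sums of a hidden
part and a moduli part.

Section 2 specifies the hidden sectors. Section 3 contains the general argument
and its three applications. F-terms and gaugino masses are treated in section 4,
and we discuss the scope of the results in section 5.

\section{SUSY breaking models}

We set $M_{Pl}=1$. For a covector $\xi$ we write
$\|\xi\|^2=K^{I\bar J}\xi_I\bar\xi_{\bar J}$, and all K\"ahler metrics are smooth
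and positive.

Let the hidden fields $\Phi$, any number of them, range over an open set
${\cal M}$. Their K\"ahler potential is $\hat K$ and their superpotential is
$\mu^2\hat W$. We let $\hat W$ depend smoothly on a real parameter
$\lambda\in[\lambda_0,\lambda_1]$, which will tune the vacuum energy. Define
\begin{equation}
\hat\gamma=\|D\hat W\|/|\hat W| ,\qquad D\hat W=\partial\hat W+\hat W\,\partial\hat K .
\end{equation}
The potential of this sector alone has the sign of $\hat\gamma^2-3$. We call the
sector {\it admissible} if there are constants $\beta\ge1$ and
$\Gamma_-<\sqrt3<\Gamma_+$ with the following properties.
\begin{itemize}
\item[(H1)] $D\hat W\neq0$ and $\|\partial\hat W\|\le\beta\|D\hat W\|$ everywhere.
\item[(H2)] The set ${\cal B}=\{(\lambda,\Phi):\hat\gamma\le\Gamma_+\}$ is compact.
\item[(H3)] At $\lambda=\lambda_0$, $\hat\gamma\ge\Gamma_+$ everywhere. At
$\lambda=\lambda_1$, $\hat\gamma\le\Gamma_-$ somewhere.
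\end{itemize}
Since $\hat W\ne0$ on ${\cal B}$, there are positive constants with
$b_-\le|\hat W|\le b_+$ on ${\cal B}$.

Any non-degenerate SUSY breaking minimum whose energy decreases through zero as
$\lambda$ increases is admissible, if we take ${\cal M}$ to be a small ball and
the interval of $\lambda$ to be short. In the two examples below, ${\cal M}$ is
the whole range on which the metric is positive.

\subsection{Polonyi model}

Here $\hat K=|\Phi|^2$, $\hat W=\lambda+\Phi$, ${\cal M}=\mathbb C$ and
$0\le\lambda\le1/2$. We have
\[
|D\hat W|=\big|1+|\Phi|^2+\lambda\bar\Phi\big|\ge1-\frac{\lambda^2}4\ge\frac{15}{16},
\qquad
\hat\gamma=\Big|\frac1{\hat W}+\overline{\hat W}-\lambda\Big|
\ge|\hat W|+\frac1{|\hat W|}-\lambda .
\]
The minimum of $\hat\gamma$ is $2-\lambda$, reached at $\hat W=1$. This is the
known positivity of the Polonyi potential for $0\le\lambda\le2-\sqrt3$ (see e.g.\
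Ref.~\cite{FTV}). The model is therefore admissible with
\begin{equation}
\beta=\frac{16}{15},\qquad \Gamma_-=\frac32,\qquad\Gamma_+=2,\qquad b_+=2 .
\label{const}
\end{equation}

\subsection{ISS model at low energy}

After the massive fields are integrated out, the ISS and O'Raifeartaigh models
are commonly described by \cite{KL,AHK}
\[
\hat K=|X|^2-|X|^4/\Lambda^2,\qquad \hat W=\lambda+X .
\]
We take $\Lambda\le0.1$, ${\cal M}=\{|X|<\Lambda/2\}$ and $0.4\le\lambda\le0.7$.
Then $|\hat K_X|\le0.05$ and $|\hat W|\le0.75$, so $|D_X\hat W|>15/16$. The metric
$1-4|X|^2/\Lambda^2$ is at most one and vanishes at the edge of ${\cal M}$, where
$\hat\gamma$ diverges. At $\lambda=0.4$ we have $\hat\gamma>(15/16)/0.45>2$. At
$\lambda=0.7$ and $X=0$ we have $\hat\gamma=1/0.7<3/2$. Thus this model is also
admissible with the constants (\ref{const}).

\section{Moduli stabilization and F-term uplifting}

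We now add moduli $T=(T^1,\ldots,T^N)$, with periodic imaginary parts, ranging
over an open set ${\cal D}$:
\begin{equation}
K=\hat K(\Phi,\bar\Phi)+K_0(T,\bar T),\qquad W=\mu^2\hat W(\Phi)+w(T).
\label{model}
\end{equation}
The flux constant is included in $\hat W$, and $w$ is the non-perturbative part.
Where $W\neq0$,
\[
V=e^K|W|^2(\gamma^2+g^2-3),\qquad
\gamma=\frac{\|D_\Phi W\|}{|W|},\qquad g=\frac{\|D_TW\|}{|W|}.
\]
The hidden fields enter $g$ only through the number $W_0=\mu^2\hat W$. Hence
$g=g(T;W_0)$ is a quantity of the KKLT model before uplifting. Let ${\cal A}$ be
the annulus $\mu^2b_-\le|W_0|\le\mu^2b_+$.

Choose $\epsilon>0$ small enough that
\begin{equation}
(1-\epsilon)\Gamma_+>\sqrt3,\qquad
\Gamma_\epsilon\equiv\frac{\sqrt{3-\epsilon}}{1+\epsilon}\ge\Gamma_- .
\label{eps}
\end{equation}
For the constants (\ref{const}), $\epsilon=1/8$ is allowed. We make three
assumptions on the moduli sector.
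\begin{itemize}
\item[(M1)] On ${\cal D}$, $\|\partial K_0\|\le\sqrt3$ and
$|w|\le q\|\partial w\|$, where $2\sqrt3\,\beta q\le\epsilon$.\footnote{If one
only has $\|\partial K_0\|\le\kappa$, for instance because of corrections to the
no-scale structure, replace $2\sqrt3$ by $\kappa+\sqrt3$.}
\item[(M2)] For each $W_0\in{\cal A}$ there is a point of ${\cal D}$ with
$g^2\le\epsilon$.
\item[(M3)] The set $\{(T,W_0)\in{\cal D}\times{\cal A}:g^2\le13\epsilon\}$ is
compact.
\end{itemize}
In words, $w$ is steep, nearly supersymmetric points exist, and they stay away
from the boundary of ${\cal D}$ and from infinity. No second derivative of $W$
appears in these conditions.

First, $V>0$ wherever $W=0$. Indeed, $W=0$ and $V\le0$ would give $\partial w=0$
and $\partial\hat W=0$. Then $w=0$ by (M1), so $\hat W=0$ and $D\hat W=0$, which
contradicts (H1).

Next, take any point with $W\ne0$ and $g\le\sqrt3$, and put $\sigma=-w/W$. By (M1),
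\begin{equation}
|\sigma|\le q\,\|\partial w\|/|W|\le q\,(g+\sqrt3)\le\epsilon/\beta<1 .
\label{sigma}
\end{equation}
Since $\mu^2\hat W=(1+\sigma)W$, we have the identity
\begin{equation}
\frac{D_\Phi W}{W}=\frac{D\hat W}{\hat W}+\sigma\,\frac{\partial\hat W}{\hat W}.
\label{identity}
\end{equation}
With (H1) this gives $|\gamma-\hat\gamma|\le\beta|\sigma|\hat\gamma$, and hence
\begin{equation}
(1-\epsilon)\hat\gamma\le\gamma\le(1+\epsilon)\hat\gamma
\qquad\mbox{whenever }g\le\sqrt3 .
\label{compare}
\end{equation}
For the product superpotential of Ref.~\cite{AHS} one would have
$\gamma=\hat\gamma$ identically. In our case the two can be very different, but
only where $g>\sqrt3$, and there $V$ is positive anyway.

We use (\ref{compare}) to find the vacuum. Let $\lambda'$ be the smallest value
of $\lambda$ for which $\hat\gamma\le\Gamma_\epsilon$ somewhere. By (H2) and (H3)
it exists and exceeds $\lambda_0$. By continuity, $\hat\gamma\ge\Gamma_\epsilon$
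everywhere for $\lambda\le\lambda'$. Consider
\[
{\cal Z}=\{(\lambda,\Phi,T)\in[\lambda_0,\lambda']\times{\cal M}\times{\cal D}:V\le0\}.
\]
On ${\cal Z}$ we have $\gamma^2+g^2\le3$, so (\ref{compare}) gives
$\hat\gamma\le\sqrt3/(1-\epsilon)<\Gamma_+$. Therefore $\lambda\ne\lambda_0$,
$(\lambda,\Phi)\in{\cal B}$ and $W_0\in{\cal A}$. It also gives
\[
g^2\le3-(1-\epsilon)^2\Gamma_\epsilon^2\le3-(3-\epsilon)(1-4\epsilon)\le13\epsilon .
\]
By (H2) and (M3), ${\cal Z}$ is a closed subset of a compact set, so it is
compact. It is also non-empty. To see this, take $\lambda=\lambda'$, a point
$\Phi$ with $\hat\gamma=\Gamma_\epsilon$, and the point $T$ supplied by (M2).
There $\gamma^2+g^2\le(1+\epsilon)^2\Gamma_\epsilon^2+\epsilon=3$.

Let $\lambda_*>\lambda_0$ be the minimum of $\lambda$ on ${\cal Z}$. For
$\lambda<\lambda_*$ the potential is positive everywhere. At $\lambda=\lambda_*$
it is therefore non-negative, and its zeros form a non-empty compact set. Take a
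compact neighborhood of this set. At $\lambda_*$ the potential has a positive
lower bound on the boundary of the neighborhood. For $\lambda$ slightly below
$\lambda_*$, its minimum over the neighborhood is thus still attained in the
interior. We have proved the following.

\medskip\noindent{\bf Result 1.}
{\it For an admissible hidden sector, assume (\ref{eps}) and {\rm (M1)--(M3)}.
Then there is a value $\lambda_*$ for which $V\ge0$ on all of
${\cal M}\times{\cal D}$, and $V=0$ on a non-empty compact set. At these Minkowski
vacua $W\ne0$ and $g^2\le13\epsilon$. For $\lambda$ slightly below $\lambda_*$,
$V$ is positive everywhere and has a de Sitter minimum, whose energy tends to
zero as $\lambda\to\lambda_*$.}
\medskip

In particular, these vacua have no tachyon, and ${\cal M}\times{\cal D}$ contains
no supersymmetric vacuum. Moreover, scalars with $V\ge0$ obey the dominant energy
condition. By the positive energy theorem \cite{PET}, complete asymptotically
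flat initial data of zero energy then have vanishing energy density. This
excludes a Coleman-De Luccia bubble \cite{CDL} in the Minkowski vacuum, as long
as the fields stay in ${\cal M}\times{\cal D}$.

Positivity of the hidden potential is also necessary, up to $O(\epsilon)$. If
$\hat\gamma<\Gamma_\epsilon$ at some $\Phi$, the point supplied by (M2) has $V<0$.

\subsection{Polonyi-KKLT model}

For the first model of Ref.~\cite{AHKO},
\[
K=|\Phi|^2-3\ln(T+\bar T),\qquad W=c+\mu^2\Phi-Ae^{-aT},
\]
we can enlarge the domain and determine the vacuum completely. Define
$x=a(T+\bar T)$ and $s=x\sigma/3$, where $\sigma=Ae^{-aT}/W$. Then
\begin{equation}
g^2=3|s-1|^2 .
\label{gs}
\end{equation}
We rescale $W$ so that $\mu^2=1$, and assume $A\ge10^3$, $0\le c\le1/2$ and
$x\ge2$. At $W=0$ we have $D_\Phi W=1$ and $V>0$. Elsewhere we use
$W=re^{i\theta}$ as a coordinate in place of $\Phi=(1+\sigma)W-c$. From
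$D_\Phi W/W=1/W+\bar\Phi$ we get
\begin{equation}
\gamma=\big|\,r^{-1}+r(1+\bar\sigma)-ce^{i\theta}\big| .
\label{gammaP}
\end{equation}

We first locate the points with $V\le0$. Since
$|s-1|^2+4\,{\rm Re}\,s=|s+1|^2\ge0$, we have
${\rm Re}\,\sigma\ge-g^2/(4x)\ge-g^2/8$. With $u=1-g^2/8\in[5/8,1]$, this gives
\begin{equation}
2\sqrt u-c\ \le\ r^{-1}+ru-c\ \le\ \gamma\ \le\ \sqrt{3-g^2}\ \le\ \sqrt3\,(1-g^2/6).
\label{chain}
\end{equation}
Because $\sqrt3/6>(\sqrt3+\frac12)/8$, it follows that
$r^{-1}+ru\le(\sqrt3+\frac12)u$. Hence $r+r^{-1}<5/2$, that is, $1/2<r<2$.
Eq.~(\ref{chain}) also gives $\gamma>1$, so $g^2<2$ and $0.18<|s|<2$. Therefore
\[
0.27<Axe^{-x/2}=3r|s|<12 .
\]
The function $xe^{-x/2}$ decreases for $x\ge2$, and $14e^{-7}>0.012$. Thus $x>14$,
and $x$ is bounded above. The set of $(c,\Phi,T)$ with $V\le0$ is therefore compact.

This set has no point with $c=0$, where (\ref{chain}) would give
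$\gamma^2+g^2\ge4u+g^2\ge4$. It has a point with $c=1/2$, namely $W=1$, $s=1$,
for which $Axe^{-x/2}=3$, $x>14$ and $\gamma=3/2+3/x<\sqrt3$. As before, at the
smallest value $c_*>0$ occurring in this set, $V$ is non-negative and has a zero.
Every zero is a global minimum of $E=\gamma^2+g^2-3$.

Next we fix the phases at such a zero. Put $\rho=Ae^{-x/2}$ and $R=r+r^{-1}$, and
use $r,x,\theta$ and $\psi=\arg\sigma$ as independent variables. Note that
$\rho=r|\sigma|<r$. Minimizing over $\theta$ gives
$\gamma^2=(|R+\rho e^{i\psi}|-c)^2$. After this,
\[
\frac{\partial E}{\partial\cos\psi}\le2R\rho-\frac{2x\rho}r=\frac{2\rho}r\,(1+r^2-x)<0 .
\]
Hence $\psi=0$, and then $\theta=0$ by (\ref{gammaP}). We are left with
\[
E=(r+r^{-1}+\rho-c)^2+3f^2-3,\qquad f=1-s=1-\frac{x\rho}{3r}.
\]
The equations $E=\partial_rE=\partial_xE=0$ are, respectively,
\begin{equation}
\gamma=\sqrt{3(1-f^2)},\qquad
\frac1r-r=\frac{3f(1-f)}\gamma,\qquad
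(x-2)f=\gamma r .
\label{sol}
\end{equation}
The third gives $f>0$. Since $f<1$, the second gives $r<1$, and so
$f<\sqrt3/12<1/6$. Eqs.~(\ref{sol}) express $\gamma$, $r$ and $x$ in turn as
elementary functions of $f$. Restoring $\mu$, we have
\begin{equation}
\frac A{\mu^2}=3r(1-f)\frac{e^{x/2}}x,\qquad
\frac{c_*}{\mu^2}=r+\frac1r+\frac{3r(1-f)}x-\gamma .
\label{par}
\end{equation}
On $0<f<1/6$ the function $f(1-f)/\gamma$ increases, because its logarithmic
derivative is $1/f-1/(1-f^2)$. Hence $\gamma$, $r$, $x$ and the right-hand side
of the first equation in (\ref{par}) all decrease strictly with $f$. The value of
$f$ is thus unique, and we arrive at the following.

\medskip\noindent{\bf Result 2.}
{\it Let $A\ge10^3\mu^2$. Then Eqs.~(\ref{sol}) and (\ref{par}) have exactly one
solution with $0<f<1/6$ and $r>0$. For $c=c_*$ the potential is non-negative for
all $\Phi\in\mathbb C$ and all $T$ with $a\,{\rm Re}\,T\ge1$. It vanishes only at
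\[
\Phi=\gamma-1/r,\qquad aT=x/2\quad({\rm mod}\ 2\pi i),
\]
and there $F^T/(T+\bar T)=f\,m_{3/2}$.}
\medskip

For large $x$ one finds $f=\sqrt3/(x-\frac12)+O(x^{-3})$, $\Phi\to\sqrt3-1$ and
$c_*/\mu^2\to2-\sqrt3$. The leading terms are those of Ref.~\cite{AHKO}.

\subsection{ISS-KKLT model}

For the second model of Ref.~\cite{AHKO}, in the form of section 2.2, we check
(M1)--(M3) directly. Keep the same $K_0$ and $w=-Ae^{-aT}$. Take $\epsilon=1/8$,
${\cal D}=\{x>52\}$ and $A\ge e^{26}\mu^2$.

We have $\|\partial K_0\|=\sqrt3$ and $\|\partial w\|=x|w|/\sqrt3$. Thus
$q=\sqrt3/52$ and $2\sqrt3\beta q=8/65<1/8$, which is (M1). Next,
\[
W_0=Ae^{-aT}\Big(1+\frac x{3s}\Big).
\]
For $s=1$ this can be solved in ${\cal D}$ for every $W_0$ with
$0<|W_0|\le2\mu^2$, which gives (M2). Finally, $g^2\le13/8$ implies $|s-1|<3/4$
by (\ref{gs}), and so
\[
\frac{4x}{21}\,Ae^{-x/2}\le|W_0|\le\Big(1+\frac{4x}3\Big)Ae^{-x/2}.
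\]
For $W_0\in{\cal A}$ the first inequality keeps $x$ away from 52 and the second
keeps it bounded. This is (M3).

Result 1 therefore holds for $\mu^2/A\le e^{-26}\simeq5\times10^{-12}$, which
includes the usual range $m_{3/2}\sim10$--$100$ TeV with $A$ and ${\rm Re}\,T$ of
order one. The supersymmetric vacua of the full ISS gauge theory lie outside this
effective description, and we make no claim about tunneling to them.

\subsection{Calabi-Yau models}

We now allow any $N$. Let $t=T+\bar T$ lie in an open cone
${\cal K}\subset\mathbb R^N$, and let $e^{-K_0(t)}$ be homogeneous of degree
three, as the squared Calabi-Yau volume is. Then $K_{ij}t^j=-K_i$ and
$\|\partial K_0\|=\sqrt3$. We take a finite sum
\[
w=\sum_\nu w_\nu,\qquad w_\nu=A_\nu e^{-k_\nu\cdot T},
\]
with $A_\nu\ne0$, $k_\nu\in2\pi\mathbb Q^N$ and $k_\nu\cdot t>0$ on ${\cal K}$.
There may be more or fewer terms than moduli. Write
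\[
t=\ell\,y,\qquad \ell=\min_\nu k_\nu\cdot t,\qquad S(y)=\{\nu:k_\nu\cdot y=1\},
\]
and let $\Sigma$ be the set of all such directions $y$. The set $S(y)$ labels the
leading instantons in the direction $y$. We call $y$ a {\it KKLT direction} if
\begin{equation}
-\partial K_0(y)=\sum_{\nu\in S(y)}p_\nu k_\nu
\label{ray}
\end{equation}
for some real $p_\nu$. It is {\it simple} if these $k_\nu$ are linearly
independent. One example is a point where $N$ independent instantons have equal
action and all others are subleading, as in Ref.~\cite{Demirtas}. Another arises
from a single instanton on an ample divisor \cite{Bobkov}. In the latter case
$N-1$ saxions have negative mass squared before uplifting \cite{Conlon}.

We call $w$ {\it non-degenerate} if, for every $y\in\Sigma$ and every non-empty
$S'\subset S(y)$, the partial sum $w_{S'}=\sum_{\nu\in S'}w_\nu$ has no critical
point in $\mathbb C^N$. This is a variant of Kouchnirenko's condition
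\cite{Kouch}. It is automatic when the $k_\nu$, $\nu\in S'$, are independent. In
general it holds for almost all prefactors. Indeed, at a critical point
$w_{S'}=-y\cdot\partial w_{S'}=0$. For any $\nu\in S'$, the number $-A_\nu$ is
then a critical value of $e^{k_\nu\cdot T}(w_{S'}-w_\nu)$, and critical values
have measure zero by Sard's theorem.

Assume that $w$ is non-degenerate and that a simple KKLT direction $y_*$ exists.
Let $\Sigma_0\subset\Sigma$ be any compact set. We shall verify (M1)--(M3) on a
domain that contains all directions in $\Sigma_0$. The symbol $\asymp$ means that
the ratio of the two sides lies between positive constants independent of $\mu$.

\paragraph{The domain.}
A KKLT direction is a critical point of $K_0$ restricted to one of the finitely
many affine spaces $\{k_\nu\cdot t=1,\ \nu\in S\}$. Since $K_{ij}>0$, a compact
subset of $\Sigma$ contains only finitely many of them. We can thus choose a
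relatively compact open neighborhood $\Sigma_1$ of $\Sigma_0\cup\{y_*\}$ in
$\Sigma$ whose boundary contains none.

Let $d(y)$ be the distance, in the norm at $y$, from $\partial K_0(y)$ to the
span of the $k_\nu$ with $\nu\in S(y)$. It vanishes exactly at KKLT directions.
It is lower semicontinuous, because $S(y')\subset S(y)$ for $y'$ near $y$. Hence
$d\ge d_0$ on $\partial\Sigma_1$ for some $d_0\in(0,1]$. We take
${\cal D}=\{y\in\Sigma_1,\ \ell>\ell_0\}$, with $\ell_0\ge2$ to be fixed below.

\paragraph{Condition (M1).}
By homogeneity, $\|\xi\|\asymp\ell|\xi|$ for $y\in\overline\Sigma_1$, where
$|\xi|$ is the Euclidean norm. Clearly $w$ and $\partial w$ are
$O(e^{-\ell/2})$. We claim that for large $\ell$
\begin{equation}
\|\partial w\|\asymp\ell\,e^{-\ell/2}.
\label{steep}
\end{equation}
Otherwise there is a sequence with $\ell\to\infty$, $y\to y_0$ and
$e^{\ell/2}w_\nu\to z_\nu$, such that $\sum_\nu z_\nu k_\nu=0$. The set
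$S'=\{\nu:z_\nu\ne0\}$ is non-empty by the definition of $\ell$, and it is
contained in $S(y_0)$. For $\nu\in S'$ we have
$e^{\ell/2}w_\nu(T)=w_\nu(T-\ell y_0/2)$. If the axions are kept in a fundamental
domain, the numbers $k_\nu\cdot(T-\ell y_0/2)$, $\nu\in S'$, are bounded. Along a
subsequence they converge to $k_\nu\cdot T'$ for some $T'\in\mathbb C^N$, because
the image of a linear map is closed. Then $T'$ is a critical point of $w_{S'}$,
which is a contradiction.

Thus we may take $q=O(1/\ell_0)$. We choose $\epsilon$ satisfying (\ref{eps}) and
$13\epsilon<d_0^2$. We then fix $\ell_0$ so large that (\ref{steep}) and (M1)
hold on the closure $\overline{\cal D}$. Neither choice depends on $\mu$.

\paragraph{Condition (M3).}
Suppose that $T\in\overline{\cal D}$, $W_0\in{\cal A}$ and $g\le1$. Then
$|W|\asymp\mu^2$ by (\ref{sigma}), and $\|\partial w\|/|W|$ lies between
$\sqrt3-1$ and $\sqrt3+1$. Eq.~(\ref{steep}) gives
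\begin{equation}
\ell\,e^{-\ell/2}\asymp\mu^2 .
\label{ell}
\end{equation}
For small $\mu$ this confines $\ell$ to a bounded interval above $\ell_0$. Along
any sequence of such points with $\mu\to0$ and $y\to y_0$, the terms with
$\nu\notin S(y_0)$ make an exponentially small contribution to $\partial w/W$. Hence
\begin{equation}
\liminf g\ge d(y_0).
\label{liminf}
\end{equation}
Since $13\epsilon<d_0^2$, for small $\mu$ no point with $g^2\le13\epsilon$ has
$y\in\partial\Sigma_1$. These points therefore form a compact subset of
${\cal D}\times{\cal A}$.

\paragraph{Condition (M2).}
Given a small $W_0$, define $L>2$ by $Le^{-L/2}=|W_0|$. Take the coefficients in
(\ref{ray}) at $y_*$, and put $p'_\nu=p_\nu$ if $p_\nu\ne0$ and $p'_\nu=1/L$
otherwise. By linear independence, the equations
\[
w_\nu(T)=-p'_\nu W_0/L,\qquad\nu\in S(y_*),
\]
have a solution $T=Ly_*/2+O(\ln L)$, which lies in ${\cal D}$ for large $L$. The
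other terms of $w$ are exponentially smaller. As $W_0\to0$ we have $W/W_0\to1$
and $L\,\partial w/W\to\sum_\nu p_\nu k_\nu$, while
$L\,\partial K_0\to\partial K_0(y_*)$. So $g\to0$ at this trial point, uniformly
in the phase of $W_0$, and (M2) follows.

\medskip
Result 1 now applies. To locate its vacua, compare a vacuum $(\Phi,T)$ with the
point having the same $\Phi$ and the trial value of $T$. At both points
$\ell\to\infty$ and $\sigma\to0$ as $\mu\to0$, so $\gamma=\hat\gamma+o(1)$ by
(\ref{identity}). Since $V=0$ at the first point and $V\ge0$ at the second,
$g\to0$ at the vacuum as well. Combining this with (\ref{liminf}), we obtain the
following.

\medskip\noindent{\bf Result 3.}
{\it Let the hidden sector be admissible, let $w$ be non-degenerate, and assume
that a simple KKLT direction exists. For every compact $\Sigma_0\subset\Sigma$
there are an open set $\Sigma_1\supset\Sigma_0$ and constants $\ell_0,\mu_0>0$
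such that, for all $0<\mu<\mu_0$, the conclusions of Result 1 hold on
${\cal D}=\{y\in\Sigma_1,\ \ell>\ell_0\}$. As $\mu\to0$, the Minkowski vacua
satisfy (\ref{ell}) and $g\to0$, and their directions accumulate only at KKLT
directions.}
\medskip

The domain extends to infinite volume and includes all values of the axions. For
Polonyi uplifting it also includes all values of $\Phi$. If there are several
KKLT directions, the global minimum need not be the one near $y_*$. To uplift
that particular vacuum, one takes $\Sigma_1$ to be a small neighborhood of $y_*$.

\section{Soft SUSY breaking terms}

We turn to the order parameters which determine the gaugino masses. With
$G=K+\ln|W|^2$ and $G^I=K^{I\bar J}G_{\bar J}$, they are, up to a common phase,
\[
F^I=-m_{3/2}G^I,\qquad \frac{F^C}C=m_{3/2}+\frac13K_IF^I ,
\]
where $C$ is the conformal compensator. Following Ref.~\cite{AHK}, we define the
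ratio of anomaly to modulus mediation by
\[
\alpha_i=\frac1{\ln(1/m_{3/2})}\,\frac{F^C/C}{F^i/t^i}.
\]
Ref.~\cite{AHKO} used $m_{3/2}$ in place of $F^C/C$. The difference matters in
the Polonyi model, as was noted in Ref.~\cite{AHK}.

Consider any stationary point of the model (\ref{model}) with $V=0$ and $W\ne0$,
where $K_0$ depends only on $t=T+\bar T$. The hidden sector need not be
admissible. From $G^IG_I=3$ we get
\begin{equation}
\frac{F^C}C=\frac\eta3\,m_{3/2},\qquad \eta\equiv\frac{G^IW_I}W=3-K_IG^I .
\end{equation}
In particular, $|\eta|\le3+\sqrt3\,\|\partial K\|$. Stationarity along $T^i$ reads
$G_{iJ}G^J+G_i-K_{ijk}G^j\overline{G^k}=0$. We insert
$G_{iJ}=K_{iJ}+W_{iJ}/W-W_iW_J/W^2$ and use $K_{ij}G^j=\overline{G_i}$. This gives
\begin{equation}
\frac{w_{ij}G^j-\eta\,w_i}W+2\,{\rm Re}\,G_i-K_{ijk}G^j\overline{G^k}=0 .
\label{stat}
\end{equation}
The hidden F-terms enter this equation only through $\eta$.

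First take $K_0=-\sum_in_i\ln t^i$ and $w=-\sum_iA_ie^{-a_iT^i}$, with $n_i>0$
and $A_i\ne0$. Put $x_i=a_it^i$ and $f_i=F^i/(t^im_{3/2})$, with no sum over $i$.
Then
\[
G_i=-\frac{n_i\bar f_i}{t^i},\qquad
\frac{w_i}W=\frac{n_i(1-\bar f_i)}{t^i}\ne0,\qquad
w_{ii}=-a_iw_i,\qquad K_{iii}=-\frac{2n_i}{(t^i)^3}.
\]
Eq.~(\ref{stat}) becomes $(1-\bar f_i)(x_if_i-\eta)=f_i+\bar f_i-2|f_i|^2$, or
\begin{equation}
\eta=(x_i-2)f_i+\frac{f_i-\bar f_i}{1-\bar f_i}.
\label{exact}
\end{equation}
The last term has modulus at most 2. If $x_i>|\eta|+4$, we therefore have
$|f_i|\le(|\eta|+2)/(x_i-2)<1$ at every such stationary point. If $\eta$ is also
real, the imaginary part of (\ref{exact}) is
\[
{\rm Im}\,f_i\,\Big[x_i-2+2\,{\rm Re}\,\frac1{1-\bar f_i}\Big]=0 .
\]
The bracket is positive, so $f_i$ is real and equals $\eta/(x_i-2)$. The last
equation of (\ref{sol}) is the special case $\eta=\gamma r$.

Next take the vacua of Result 3 along a sequence $\mu\to0$. Suppose that
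$y\to y_0$, where $y_0$ is a simple KKLT direction with all $p_\nu\ne0$. By (H1)
and $\hat\gamma\le\Gamma_+$, the quantity $\eta$ is bounded. Put
$v_\nu=-\ell w_\nu/W$ and ${\bf G}=(G^i)$, so that $|{\bf G}|\asymp\ell g$. Since
$g\to0$, we have $v_\nu\to p_\nu$ for $\nu\in S(y_0)$, and the other $v_\nu$ are
exponentially small. Multiplying (\ref{stat}) by $\ell$ gives
\begin{equation}
\sum_\nu k_{\nu i}\,v_\nu\,(k_\nu\cdot{\bf G}+\eta)=2\ell\,{\rm Re}\,G_i+O(g^2)=O(g).
\label{statCY}
\end{equation}
Hence $k_\nu\cdot{\bf G}+\eta\to0$ for $\nu\in S(y_0)$.

Let $z$ run over a basis of the real vectors annihilated by these $k_\nu$.
Contracting (\ref{statCY}) with $z$ gives $\ell z^i\,{\rm Re}\,G_i=O(g^2)$, up to
exponentially small terms. The imaginary part
$z^i\,{\rm Im}\,G_i={\rm Im}(z^iw_i/W)$ is itself exponentially small. Using
$\ell^2\overline{G_i}=K_{ij}(y)G^j$, we find
$z^iK_{ij}(y_0)G^j=o(1+|{\bf G}|)$. The linear map
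\[
{\bf G}\mapsto\big(k_\nu\cdot{\bf G},\ z^iK_{ij}(y_0)G^j\big)
\]
is injective because $K_{ij}>0$, and by (\ref{ray}) it sends $y_0$ to $(1,0)$.
Thus ${\bf G}+\eta y_0=o(1+|{\bf G}|)$. It follows that ${\bf G}$ is bounded and
${\bf G}+\eta y_0\to0$. We collect the two cases.

\medskip\noindent{\bf Result 4.}
{\it For factorized moduli, Eq.~(\ref{exact}) holds at every Minkowski stationary
point with $W\ne0$, for any hidden sector. If $\eta$ is real and $x_i>|\eta|+4$,
then exactly
\begin{equation}
\frac{F^i}{t^i}=\frac3{x_i-2}\,\frac{F^C}C .
\label{mirage}
\end{equation}
For vacua of Result 3 approaching a simple KKLT direction with all $p_\nu\ne0$,
\[
F^i=\frac{3t^i}\ell\,\frac{F^C}C+o(m_{3/2})
\]
for all moduli, including those absent from the leading instantons.}
\medskip

Suppose that $\eta$ stays away from zero. Then (\ref{mirage}) gives
$\alpha_i=(x_i-2)/[3\ln(1/m_{3/2})]$. In the Calabi-Yau case, (\ref{ell}) gives
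$\ln(1/m_{3/2})=\ell/2+O(\ln\ell)$. For a gauge kinetic function $h\cdot T$ with
$h\cdot y_0>0$, the modulus mediated gaugino mass is
\[
\frac{h\cdot F}{h\cdot t}=\frac3\ell\,\frac{F^C}C\,\big(1+o(1)\big).
\]
It is universal and corresponds to $\alpha\to2/3$. This agrees with the
leading-order formulae of Refs.~\cite{AHK,HK}. The analogous universality for
sequestered uplifting was found in Ref.~\cite{CJ}. Here it is established at a
vacuum whose existence has been proved. Scalar masses and A-terms depend in
addition on the matter K\"ahler metric, as discussed in Ref.~\cite{AHKO}.

Eq.~(\ref{exact}) also contains an effect that is absent at leading order. The
alignment of the phases of $F^i$ and $F^C$ is the reason why mirage mediation
conserves CP \cite{Choi,CJO}. If the hidden sector violates CP, so that
$\eta=|\eta|e^{i\varphi}$, then at fixed $\eta\ne0$ and large $x_i$
\[
\frac\eta{f_i}=x_i-1-e^{-2i\varphi}+O(x_i^{-1}),\qquad
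\arg\frac{F^C/C}{F^i}=\frac{\sin2\varphi}{x_i}+O(x_i^{-2}).
\]
For $x_i\simeq70$ the misalignment can be of order $10^{-2}$.

\section{Conclusion and discussion}

We have shown that a KKLT sector satisfying (M1)--(M3) preserves the positivity
of the potential of a SUSY breaking sector, after one parameter is retuned. The
uplifted Minkowski vacuum is then a global minimum, and the nearby de Sitter
vacua have no region of negative energy to tunnel to within the same field
range. The conditions hold with explicit thresholds in the one-modulus models,
and at small $\mu$ in Calabi-Yau models with any number of moduli. We have also
solved the Polonyi-KKLT model exactly and obtained the exact mirage relation for
factorized moduli.

The scope of these results is limited in several ways. The constants in Result 1
do not depend on $N$, but $\ell_0$ and $\mu_0$ in Result 3 depend on the
geometry, and we have not estimated them. The mass matrix is non-negative but may
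have zero modes, as it must when some axions do not appear in $W$. The de Sitter
vacua can still decay toward infinite volume. Processes that leave the field
range, such as flux transitions and bubbles of nothing, are not addressed, and
neither is the string embedding of the hidden sector.

Finally, the identity (\ref{identity}) relies on the additive form
(\ref{model}). A direct coupling such as $Xe^{-bT}$ is known to be able to
destabilize the vacuum \cite{AHK,HK}. How much mixing global positivity can
tolerate remains an open question.

\end{document}
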